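\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pf}{\noindent{\it Proof}. }

\title{The Continuous Time Bomber Problem:\\
Monotonicity in the Stock Fails, by a Factor of at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bomber problem, a stock of ammunition is allocated to the arrivals of a Poisson process so as to maximize the probability of surviving all of them. Conjecture [B] states that the optimal expenditure is nondecreasing in the stock. We determine how far this holds for concave survival functions, with either discrete or continuous ammunition. The conjecture fails on an open dense set of such functions, and a counterexample can agree with the classical exponential function on any prescribed bounded interval. However, a larger stock never reduces the expenditure by more than a factor of two. This constant is optimal for a generic concave function. For the exponential function itself the conjecture remains open; with continuous ammunition we prove it up to a factor which tends to one as the stock grows.
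\end{abstract}

\noindent{\bf AMS Classification subjects}: 60G40 ; 62L05 ; 90C39 ; 93E20.
\medskip

\noindent{\bf Keywords}: bomber problem; sequential allocation; dynamic programming; total positivity; monotone policies.

\section{Introduction}

Many systems have to meet a random stream of demands from a stock which cannot be replenished. The standard model of this situation is the bomber problem of Klinger and Brown (1968). An aircraft carries an amount $x$ of ammunition and has a time $t$ left to fly. Enemies arrive according to a Poisson process of rate one. If the amount $y$ is spent on an enemy, the aircraft survives that encounter with probability $a(y)$. The optimal probability $P(x,t)$ of completing the flight satisfies
\begin{equation}\label{bellman}
P(x,t)=e^{-t}+\int_0^te^{-(t-s)}\max_{0\le y\le x}a(y)P(x-y,s)\,ds .
\end{equation}
Let $K(x,t)$ be the smallest maximizer of $a(y)P(x-y,t)$. Three properties of this policy have been studied since the problem was posed:
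\begin{itemize}
\item[{[A]}] $K(x,t)$ is nonincreasing in $t$;
\item[{[B]}] $K(x,t)$ is nondecreasing in $x$;
\item[{[C]}] $x-K(x,t)$ is nondecreasing in $x$.
\end{itemize}
The classical survival function is
\begin{equation}\label{expo}
a(y)=1-ve^{-y},\qquad 0<v\le 1,
\end{equation}
or its geometric counterpart when the ammunition comes in indivisible units.

\medskip
For discrete ammunition, Klinger and Brown (1968) derived [A] from [B], and Samuel (1970) proved [A] and [C] unconditionally. Simons and Yao (1990) related [B] to the log-concavity of $P$ in $x$. They showed that log-concavity can fail when time and ammunition are both discrete, but found no violation of [B]. Bartroff, Goldstein, Rinott and Samuel-Cahn (2010) formulated the three conjectures for a general survival function. With continuous ammunition, they proved [A] and [C] whenever $a$ is log-concave, and left [B] open. For (\ref{expo}), Bartroff, Goldstein and Samuel-Cahn (2010) and Bartroff (2011) identified the region in which the whole stock is spent, and in which [B] therefore holds. In the related fighter problem, whose objective is the expected number of enemies destroyed, [B] is known to fail; see Shepp, Simons and Yao (1991) and Bartroff and Samuel-Cahn (2011).

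The closest earlier results concern the discrete time version of the bomber problem, in which an enemy appears in each period with a fixed probability. For that model Weber (2013) proved some special cases of [B] and gave counterexamples with concave survival functions. Kamihigashi (2017) then found counterexamples with geometric ones by an exact computer search. These examples are finite computations at particular encounter probabilities. They do not cover (\ref{bellman}), which arises when that probability tends to zero. As far as we know, no counterexample to [B] has been given for Poisson arrivals, and no universal bound has been given on the factor by which it could fail.

\medskip
The purpose of this paper is to answer both questions for the class of concave survival functions. We first prove that, for every log-concave $a$,
\begin{equation}\label{two}
K(x_1,t)\le 2K(x_2,t)\qquad\mbox{whenever } x_1<x_2 .
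\end{equation}
We then show that [B] is false, and that no constant smaller than $2$ can be used in (\ref{two}), even for concave $a$. The failure is typical. For each $t>0$, [B] fails at time $t$ on an open dense set of concave survival functions. For a residual set of such functions the best constant in (\ref{two}) is exactly $2$. Moreover, any strictly increasing concave function, such as (\ref{expo}), can be turned into a counterexample by an arbitrarily small change arbitrarily far out in its tail. All of these statements hold for both discrete and continuous ammunition.

The counterexamples rest on a comparison of two small quantities. If $a$ is piecewise affine, then $P(\cdot,t)$ is piecewise convex. Far from the origin, on a piece indexed by $n$, the slope $\delta$ of $P$ is at most $n^{-n+o(n)}$, whereas the deviation of $P$ from its chord is at least $n^{-3n/2+o(n)}$. The concavity which comes from multiplying two survival probabilities is only of order $\delta^2$. Convexity therefore prevails, and the optimal expenditure can be made to jump from one end of an affine piece of $a$ to the other.

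We do not decide [B] for the function (\ref{expo}) itself. For that function and continuous ammunition, we improve (\ref{two}) to
$$
K(x_1,t)\le\Big(1+\frac{K(x_1,t)}{x_1}\Big)K(x_2,t),\qquad 0<x_1<x_2,
$$
and we show that $K(x,t)/x$ decreases to $0$ as $x\to\infty$ for each $t>0$.

\medskip
Section 2 states the problem and collects the basic properties of the value function. Section 3 proves (\ref{two}). Section 4 constructs the piecewise affine counterexamples. Section 5 transfers them to general survival functions and to discrete ammunition. Section 6 deals with the exponential case.

\section{Formulation of the problem and preliminary results}

Let $\X$ be the set of possible amounts of ammunition, which is either $\R_+=[0,\infty)$ or $\N=\{0,1,\ldots\}$. For a function $Q$ on $\X$, put
$$
(a\star Q)(x)=\max_{y\in\X,\ y\le x}a(y)Q(x-y).
$$
In terms of $F(x,t)=e^tP(x,t)$, equation (\ref{bellman}) becomes
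\begin{equation}\label{main}
F(x,t)=1+\int_0^tG(x,s)\,ds,\qquad G(\cdot,s)=a\star F(\cdot,s).
\end{equation}
We write $F_a$ and $G_a$ when the survival function has to be specified. The set of maximizers in the definition of $G(x,t)$ is denoted by $\cK(x,t)$, so that $K(x,t)=\min\cK(x,t)$. When $y$ is spent out of a stock $x$, we call $x-y$ the {\it reserve}.

\subsection{Assumptions}

We use two classes of survival functions:
\begin{itemize}
\item[-] $\cL$ is the set of bounded, continuous, nondecreasing functions on $\R_+$ which are positive and log-concave on $(0,\infty)$;
\item[-] $\cA$ is the set of continuous, nondecreasing, concave functions $a:\R_+\to[0,1]$ which are not identically zero.
\end{itemize}
We have $\cA\subset\cL$. With the supremum norm $\|\cdot\|$, the set $\cA$ is an open subset of a complete metric space, so it is a Baire space. When $\X=\N$, only the values of $a$ at the integers matter. Log-concavity will be used in the form
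\begin{equation}\label{lc}
a(x'-z')\,a(x-z)\ge a(x'-z)\,a(x-z'),\qquad z\le z'\le x\le x'.
\end{equation}

\begin{remark}\label{scale}
Functions in $\cL$ may exceed $1$. This is only a change of time unit, because $F_{ca}(x,t)=F_a(x,ct)$ for $c>0$. In particular, the maximizers for $ca$ at time $t$ are those for $a$ at time $ct$.
\end{remark}

\begin{problem}\label{pb}
Find the smallest constant $\rho$ such that $K(x_1,t)\le\rho K(x_2,t)$ for all $a\in\cA$, all $t>0$ and all $x_1<x_2$ in $\X$.
\end{problem}

Conjecture [B] for the class $\cA$ says that one can take $\rho=1$. Our counterexamples will not depend on how ties between maximizers are broken, in the following sense.

\begin{definition}
Let $\rho\ge1$. The function $a$ has a $\rho$-drop at time $t$ if there are $x_1<x_2$ in $\X$ such that
$$
\min\cK(x_1,t)>\rho\,\max\cK(x_2,t).
$$
\end{definition}

\subsection{Approximation of the value function}

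Define $F^0=1$ and, for $k\ge0$,
\begin{equation}\label{iter}
G^k(\cdot,s)=a\star F^k(\cdot,s),\qquad F^{k+1}(x,t)=1+\int_0^tG^k(x,s)\,ds .
\end{equation}
If $a\le 1$, then $e^{-t}F^k(x,t)$ is the optimal survival probability when at most $k$ encounters can be survived. Limiting the number of interventions is a standard device in impulse control; see Djehiche, Hamad\`ene and Popier (2009) for optimal switching. For the bomber problem, the scheme (\ref{iter}) and its total positivity are due to Bartroff, Goldstein, Rinott and Samuel-Cahn (2010), and total positivity in the discrete case goes back to Samuel (1970). We include the argument because we need the quantitative form (\ref{key}).

\begin{proposition}\label{basic}
Let $a\in\cL$.
\begin{itemize}
\item[$(i)$] The sequence $F^k$ increases to a solution $F$ of (\ref{main}), uniformly on each set $\X\times[0,T]$. It is the only bounded solution on such a set. The functions $F$ and $G$ are continuous and nondecreasing in $x$, and $1\le F(x,t)\le e^{\|a\|t}$.
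\item[$(ii)$] If $\tilde a\in\cL$ and $\|a\|,\|\tilde a\|\le M$, then $|F_a(x,t)-F_{\tilde a}(x,t)|\le te^{Mt}\|a-\tilde a\|$.
\item[$(iii)$] For $x\le x'$ and $t\ge0$,
\begin{equation}\label{key}
G(x',t)F(x,t)-G(x,t)F(x',t)\ \ge\ G(x',t)-G(x,t)\ \ge\ 0 .
\end{equation}
\end{itemize}
\end{proposition}

\pf By induction, $F^k$ and $G^k$ are continuous and nondecreasing in $x$, and
$$
0\le F^{k+1}(x,t)-F^k(x,t)\le\frac{(\|a\|t)^{k+1}}{(k+1)!}.
$$
This gives $(i)$, except for uniqueness. Let $D(t)$ be the supremum over $x$ of the distance between two bounded solutions, one for $a$ and one for $\tilde a$, the first being the one just constructed. Then
$$
D(t)\le\int_0^t\big(\|a-\tilde a\|e^{Ms}+MD(s)\big)ds,
$$
and Gronwall's lemma gives both uniqueness and $(ii)$.

For $(iii)$, call a function $Q$ totally positive if $Q(x',t')Q(x,t)\ge Q(x',t)Q(x,t')$ whenever $x\le x'$ and $t\le t'$. Clearly $F^0$ is totally positive. Suppose that $F^k$ is. Let $z$ be an optimal reserve for $G^k(x',t)$, and let $w$ be one for $G^k(x,t')$. If $w\le z$, use the reserve $z$ at $(x',t')$ and the reserve $w$ at $(x,t)$, and apply the total positivity of $F^k$. If $z<w$, use $w$ at $(x',t')$ and $z$ at $(x,t)$, and apply (\ref{lc}). In both cases we find that $G^k$ is totally positive. Now
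\begin{multline*}
G^k(x',t)F^{k+1}(x,t)-G^k(x,t)F^{k+1}(x',t)\\
=G^k(x',t)-G^k(x,t)+\int_0^t\big[G^k(x',t)G^k(x,s)-G^k(x,t)G^k(x',s)\big]ds,
\end{multline*}
and the integrand is nonnegative. Hence $F^{k+1}(x',t)/F^{k+1}(x,t)$ has a nonnegative derivative in $t$, so $F^{k+1}$ is totally positive. Letting $k\to\infty$ in the last display gives (\ref{key}). $\Box$

\section{Monotonicity up to a factor of two}

In this section $a\in\cL$, and $\X$ is either $\R_+$ or $\N$. The time $t$ is fixed and is omitted from the notation.

\begin{theorem}\label{thtwo}
If $x_1<x_2$, then $K(x_1)\le 2K(x_2)$.
\end{theorem}

The proof combines property [C] with an exchange argument. The latter shows that, if two enemies arrive at the same instant, then no more is spent on the second than on the first.

\begin{lemma}\label{exchange}
\begin{itemize}
\item[$(i)$] If $x\le x'$, then $K(x')\le K(x)+x'-x$.
\item[$(ii)$] For every $x$, we have $K(x-K(x))\le K(x)$.
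\end{itemize}
\end{lemma}

\pf $(i)$ This is [C]. Let $z=x-K(x)$ and $z'=x'-K(x')$, and suppose that $z'<z$. Then $x>0$, and (\ref{lc}) gives
$$
\big[a(x'-z)F(z)\big]\big[a(x-z')F(z')\big]\ge G(x')G(x)>0 .
$$
The two brackets are at most $G(x')$ and $G(x)$ respectively. So $x'-z$ is a maximizer at $x'$. It is smaller than $K(x')$, which is impossible.

$(ii)$ Let $y=K(x)$, $z=x-y$ and $y'=K(z)$, and suppose that $d=y'-y>0$. Spending $y$ is feasible from the stock $z-d$, and leaves the reserve $z-y'$. Spending $y'$ is feasible from the stock $x$, and leaves the reserve $z-d$. Therefore
$$
G(z-d)F(z)\ \ge\ a(y)F(z-y')F(z)\ \ge\ a(y')F(z-d)F(z-y')\ =\ G(z)F(z-d).
$$
By (\ref{key}), both inequalities are equalities and $G(z)=G(z-d)$. It follows that
$$
G(z)=a(y)F(z-y')\le a(y)F(z-y).
$$
Thus $y$ is a maximizer at $z$, which contradicts $y<K(z)$. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{thtwo}}. We may assume that $K(x_1)>0$. Set $w_0=x_2$ and $w_{i+1}=w_i-K(w_i)$. By Lemma \ref{exchange}-$(ii)$, we have $K(w_i)\le K(x_2)$ for all $i$.

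We claim that $w_i<x_1$ for some $i$. Otherwise $w_i$ decreases to a limit $\bar w\ge x_1$. Passing to the limit in $G(w_i)=a(w_i-w_{i+1})F(w_{i+1})$ gives $G(\bar w)=a(0)F(\bar w)$. Since also $G(0)=a(0)F(0)$, inequality (\ref{key}) yields $G(\bar w)=G(0)$. But $G(\bar w)\ge a(\bar w)F(0)$, so $a$ is constant on $[0,\bar w]$. Then $K(x_1)=0$, contrary to our assumption.

Take $i$ such that $w_{i+1}<x_1\le w_i$, and put $w=w_{i+1}$. Then
\begin{equation}\label{w}
0<x_1-w\le K(x_2)\qquad\mbox{and}\qquad K(w)\le K(x_2).
\end{equation}
Lemma \ref{exchange}-$(i)$ now gives $K(x_1)\le K(w)+x_1-w\le2K(x_2)$. $\Box$

\section{Existence of counterexamples}

In this section $\X=\R_+$. Fix an integer $\ell\ge1$ and a function $b\in\cA$ which is affine on each interval $[j,j+1]$, $j\in\N$, strictly increasing on $[0,\ell]$, and equal to $1$ on $[\ell,\infty)$. We call the intervals $[j,j+1]$ {\it cells}. Put
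$$
u=b(0),\qquad\alpha=b(1)-b(0),\qquad\sigma=b(\ell)-b(\ell-1),\qquad\tau(s)=\int_0^se^{ur}dr .
$$
Since $u<1$ and $0<\sigma\le\alpha\le 1$, there is a unique $s_0>0$ such that
\begin{equation}\label{s0}
\alpha\tau(s_0)=\sigma\big(1+u\tau(s_0)\big),\qquad\mbox{and}\qquad s_0\le\tau(s_0)=\frac{\sigma}{\alpha-u\sigma}.
\end{equation}
For $0\le\delta\le\sigma$, we add one more affine piece to $b$:
$$
b_\delta(y)=b(y)+\delta\min\{(y-\ell)^+,1\}.
$$
The function $b_\delta$ is concave and belongs to $\cL$.

\begin{theorem}\label{thdrop}
Let $t>s_0$ and $0<\theta<1$. There are arbitrarily small $\delta>0$ for which the problem with survival function $b_\delta$ satisfies
$$
\cK(N+\theta,t)\subset[\ell+\theta,\infty)\qquad\mbox{and}\qquad\cK(N+1,t)\subset[0,\ell]
$$
for some integer $N$.
\end{theorem}

For the rest of the section we fix $t>s_0$ and consider times $s\in[0,t]$. The functions $F$ and $G$ are those associated with $b_\delta$. We write $E(s)=e^{(1+\delta)s}$, so that
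$$
1\le F(x,s)\le E(s)\le e^{2t}.
$$
A bound on the {\it slope} of a function on an interval means a bound on all its difference quotients there.

For $0<y\le\ell$ and $0\le h\le y$, we have $0\le b(y-h)\le b(y)-\sigma h$. Hence, for any positive function $Q$,
\begin{equation}\label{noless}
Q(z+h)\le\Big(1+\frac{\sigma h}{b(y)}\Big)Q(z)\quad\Longrightarrow\quad b(y-h)Q(z+h)\le b(y)Q(z).
\end{equation}
We will use (\ref{noless}) to rule out expenditures below $y$.

\begin{lemma}\label{convex}
The functions $F(\cdot,s)$ and $G(\cdot,s)$ are convex on each cell.
\end{lemma}

\pf Let $Q$ be continuous, positive, nondecreasing and convex on each cell. By (\ref{iter}), it is enough to show that $b_\delta\star Q$ is convex on each cell.

Fix $x=j+\xi$ with $j\in\N$ and $0<\xi<1$, and let $x=y_1+y_2$ be an optimal division into expenditure and reserve. Write $y_r=j_r+\xi_r$ with $j_r\in\N$ and $0\le\xi_r<1$, for $r=1,2$. The sum $\xi_1+\xi_2$ is either $\xi$ or $1+\xi$. For $\zeta\in[0,1]$ define, in these two cases respectively,
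$$
Y_r(\zeta)=j_r+\frac{\xi_r}{\xi}\,\zeta\qquad\mbox{or}\qquad Y_r(\zeta)=j_r+1-\frac{1-\xi_r}{1-\xi}\,(1-\zeta).
$$
Each $Y_r$ is affine and nondecreasing, takes its values in a single cell, and satisfies $Y_r(\xi)=y_r$. Moreover $Y_1(\zeta)+Y_2(\zeta)=j+\zeta$.

The function $b_\delta(Y_1(\zeta))Q(Y_2(\zeta))$ is a product of two nonnegative, nondecreasing, convex functions, so it is convex. It is at most $(b_\delta\star Q)(j+\zeta)$, with equality at $\zeta=\xi$. Thus $b_\delta\star Q$ is touched by a convex minorant at every interior point of the cell, and it is therefore convex on the cell. $\Box$

\begin{lemma}\label{slopes}
Let $c=\sigma e^{-t}$ and $C=\alpha e^{2t}$. For every $i\ge1$:
\begin{itemize}
\item[$(i)$] the slope of $F(\cdot,s)$ on $[0,i\ell]$ is at least $cs^i/i!$;
\item[$(ii)$] the slope of $F(\cdot,s)$ on $[(i-1)\ell,\infty)$ is at most $\delta(E(s)-1)+Cs^i/i!$.
\end{itemize}
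\end{lemma}

\pf In both parts we compare two stocks $x$ and $x+h$, with $h>0$, and argue by induction on $i$.

$(i)$ Let $y$ be a maximizer at $x$. From the stock $x+h$, spend $y+h'$, where $h'=\min\{h,(\ell-y)^+\}$. If $x+h\le\ell$, then $h'=h$ and the gain is at least $\sigma h$. Integrating in time gives the case $i=1$.

Suppose that the bound holds for $i$, and let $x+h\le(i+1)\ell$. If $h'<h$, then the new expenditure is at least $\ell$ and the new reserve is at most $i\ell$. So in all cases
$$
G(x+h,s)-G(x,s)\ge\sigma h'+(h-h')\frac{cs^i}{i!}\ge h\,\frac{cs^i}{i!},
$$
because $cs^i/i!\le\sigma$. Integrating in time gives the bound for $i+1$.

$(ii)$ Suppose that $F^k(\cdot,s)$ has slope at most $\alpha E(s)$ on $\R_+$, as is true for $k=0$. If $y$ is a maximizer for $G^k(x+h,s)$, spend $(y-h)^+$ from the stock $x$. This shows that $G^k(\cdot,s)$ has slope at most $\alpha E(s)$. Hence $F^{k+1}(\cdot,s)$ has slope at most $\alpha\int_0^sE(r)dr\le\min\{\alpha E(s),Cs\}$. Letting $k\to\infty$ gives the case $i=1$.

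Suppose that the bound holds for $i$, and let $x\ge i\ell$. Put $y=K(x+h,s)$, which is at most $\ell+1$. From the stock $x$, spend $y-h'$, where $h'=\min\{h,(y-\ell)^+\}$. If $h'<h$, then the new expenditure is at most $\ell$ and the new reserve is at least $(i-1)\ell$. So in all cases
$$
G(x+h,s)-G(x,s)\le\delta E(s)h'+(h-h')\Big(\delta E(s)+\frac{Cs^i}{i!}\Big)\le h\Big(\delta E(s)+\frac{Cs^i}{i!}\Big).
$$
Since $\int_0^sE(r)dr\le E(s)-1$, integrating gives the bound for $i+1$. $\Box$

\medskip
We now measure the convexity of $F$ on the cell $[i\ell-1,i\ell]$, whose midpoint is $m_i=i\ell-\frac12$. For $i\ge1$, let
$$
\gamma_i(Q)=\tfrac12\big(Q(i\ell-1)+Q(i\ell)\big)-Q(m_i),\qquad
\Gamma_i(s)=\gamma_i(F(\cdot,s))=\int_0^s\gamma_i(G(\cdot,r))\,dr .
$$
By Lemma \ref{convex}, $\Gamma_i$ is nonnegative and nondecreasing. Since $G(x+\ell,s)\ge F(x,s)$ for all $x$, we also have
\begin{equation}\label{transport}
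G(m_{i+1},s)=F(m_i,s)\quad\Longrightarrow\quad\Gamma_{i+1}'(s)\ge\Gamma_i(s).
\end{equation}

\begin{lemma}\label{seed}
If $\delta=0$, then $\Gamma_i(s)>0$ for all $i\ge1$ and all $s\in(s_0,t]$.
\end{lemma}

\pf We first compute $F$ up to time $s_0$. Define $H$, successively on $[0,\ell]$, $[\ell,2\ell],\ldots$, by
$$
H(x,s)=1+\int_0^sb(x)H\big((x-\ell)^+,r\big)\,dr .
$$
This corresponds to always spending $\min\{x,\ell\}$. The function $H$ is continuous and nondecreasing in $x$, and $H(x,s)=1+b(x)\tau(s)$ for $x\le\ell$.

For $s\le s_0$ we have $\alpha\tau(s)\le\sigma(1+u\tau(s))=\sigma\tau'(s)$. Thus $\tau\le\tau'$ on $[0,s_0]$, and so $\int_0^s\tau(r)dr\le\tau(s)$ there. By induction over the intervals $[i\ell,(i+1)\ell]$, the slope of $H(\cdot,s)$ on $\R_+$ is at most
$$
\alpha\tau(s)\le\sigma H(0,s),\qquad s\le s_0 .
$$
By (\ref{noless}), spending less than $\min\{x,\ell\}$ gives no improvement in $b\star H(\cdot,s)$. Spending more than $\ell$ gives none either, since $b$ is constant beyond $\ell$. So $H$ solves (\ref{main}) on $[0,s_0]$, and $F=H$ there.

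Next, let $(y,z)$ be either $(m_1,0)$ or $(\ell,m_i)$ for some $i\ge1$. For every $h>0$,
$$
F(z+h,s_0)\le F(z,s_0)+\sigma hF(0,s_0)<\Big(1+\frac{\sigma h}{b(y)}\Big)F(z,s_0).
$$
The last inequality is strict because $b(m_1)<1$ in the first case, and because $F(m_i,s_0)>F(0,s_0)$ in the second. By continuity, the inequality between the outer terms persists for all $h\in[\frac12,\ell]$ when $s_0$ is replaced by a nearby time $s$. Since $F(\cdot,s)$ is convex on $[z,z+\frac12]$, the corresponding weak inequality then holds for $h\in[0,\frac12]$ as well. By (\ref{noless}), for all $s$ in a neighbourhood of $s_0$ which may depend on $i$,
\begin{equation}\label{near}
G(m_1,s)=b(m_1)F(0,s),\qquad G(m_{i+1},s)=F(m_i,s).
\end{equation}

At all times, $F(0,s)=1+u\tau(s)$ and $F(h,s)\ge1+b(h)\tau(s)$. So, for $0\le h\le1$,
$$
G(\ell,s)\ge(1-\sigma h)\big(F(0,s)+\alpha h\tau(s)\big).
$$
If $s>s_0$, the right-hand side has a positive derivative at $h=0$, and hence $G(\ell,s)>b(\ell)F(0,s)$. We also have $G(\ell-1,s)\ge b(\ell-1)F(0,s)$. Together with (\ref{near}), this gives $\gamma_1(G(\cdot,s))>0$ for $s$ slightly larger than $s_0$. Therefore $\Gamma_1>0$ on $(s_0,t]$. The same conclusion for every $\Gamma_i$ follows by induction from (\ref{transport}) and (\ref{near}). $\Box$

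\medskip
\noindent{\it Proof of Theorem \ref{thdrop}}. Let $n$ be a large integer and put $\delta_n=2Ct^n/n!$. The proof has three steps.

\medskip
\noindent{\bf Step 1}. {\it Choice of $\delta$.}

\medskip\noindent
Consider
$$
\psi(\delta)=F(n\ell,t)-F(n\ell-1,t)-\delta F(n\ell,t),
$$
where $F$ depends on $\delta$. This function is continuous by Proposition \ref{basic}-$(ii)$. Lemma \ref{slopes} gives $\psi(0)>0$ and
$$
\psi(\delta_n)\le\delta_n\Big(e^{(1+\delta_n)t}-F(n\ell,t)-\frac12\Big).
$$
Spending $\ell$ at each encounter shows that $F(n\ell,t)\ge\sum_{i=0}^nt^i/i!$. Hence $\psi(\delta_n)<0$ for large $n$. We choose $\delta\in(0,\delta_n)$ such that $\psi(\delta)=0$, that is,
\begin{equation}\label{tie}
F(n\ell-1,t)=(1-\delta)F(n\ell,t).
\end{equation}

\noindent{\bf Step 2}. {\it For this choice, $\Gamma_n(t)/\delta^2\to\infty$ as $n\to\infty$.}

\medskip\noindent
Fix $s_0<t_1<t_2<t$, and fix an integer $i_0\ge t$ such that $Ct^{i_0}/i_0!\le\sigma/2$. The sequence $t^i/i!$ decreases for $i\ge i_0$. By Lemma \ref{slopes}-$(ii)$, for large $n$ the slope of $F(\cdot,s)$ on $[(i_0-1)\ell,\infty)$ is at most $\sigma$. Since $F\ge1$, (\ref{noless}) gives
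\begin{equation}\label{atleast}
b_\delta(y)F(x-y,s)\le F(x-\ell,s)\qquad\mbox{for } x\ge i_0\ell,\quad 0\le y\le\ell,\quad s\le t .
\end{equation}

Suppose that $i\ge i_0$ and that
\begin{equation}\label{window}
cs^i/i!\ge\delta_ne^{2t}.
\end{equation}
By Lemma \ref{slopes}-$(i)$, for $0\le h\le m_i$,
$$
b_\delta(\ell+h)F(m_i-h,s)\le F(m_i-h,s)+\delta he^{2t}\le F(m_i,s).
$$
Together with (\ref{atleast}), this shows that $G(m_{i+1},s)=F(m_i,s)$. So $\Gamma_{i+1}'(s)\ge\Gamma_i(s)$ by (\ref{transport}).

Let $k=\lfloor n/2\rfloor$. For large $n$, condition (\ref{window}) holds in the following two ranges.
\begin{itemize}
\item[-] If $i_0\le i<k$ and $s\in[t_1,t_2]$, then $s^i/i!\ge\min\{1,t_1\}^n/k!$. The ratio of this bound to $\delta_n$ tends to infinity.
\item[-] If $k\le i<n$ and $s\in[t-t/n,t]$, then
$$
\frac{s^i}{i!}\ge\frac1e\,\frac{t^i}{i!}\ge\frac1e\,\frac{t^{n-1}}{(n-1)!}=\frac{n}{2eCt}\,\delta_n .
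$$
\end{itemize}
By Lemma \ref{seed} and Proposition \ref{basic}-$(ii)$, there is $\gamma>0$, independent of $n$, such that $\Gamma_{i_0}(t_1)\ge\gamma$ for all large $n$. We may also assume that $t_2\le t-t/n$. Integrating $\Gamma_{i+1}'\ge\Gamma_i$ repeatedly, first over the first range and then over the second, we obtain
$$
\Gamma_n(t)\ \ge\ \gamma\,\frac{(t_2-t_1)^{k-i_0}}{(k-i_0)!}\cdot\frac{(t/n)^{n-k}}{(n-k)!}\ =\ \exp\Big(-\frac32\,n\log n+O(n)\Big).
$$
Since $\delta^2\le\delta_n^2=\exp(-2n\log n+O(n))$, the claim follows.

\medskip
\noindent{\bf Step 3}. {\it Location of the maximizers.}

\medskip\noindent
Put $N=(n+1)\ell-1$ and $\kappa=\delta/(1-\delta)$, and let
$$
f(\xi)=\frac{F(n\ell-1+\xi,t)}{F(n\ell-1,t)},\qquad 0\le\xi\le1 .
$$
The function $f$ is convex and $f(0)=1$. By (\ref{tie}), $f(1)=1+\kappa$. Below, the value of an expenditure is divided by $F(n\ell-1,t)$.

From the stock $N+1$, the expenditure $\ell+1-\xi$ has the value
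$$
\big(1+\delta(1-\xi)\big)f(\xi)\le\big(1+\delta(1-\xi)\big)(1+\kappa\xi)=f(1)-\delta\kappa(1-\xi)^2 .
$$
So every expenditure in $(\ell,\ell+1]$ is strictly worse than $\ell$. Spending more than $\ell+1$ is no better than spending $\ell+1$. Hence $\cK(N+1,t)\subset[0,\ell]$.

The function $g(\xi)=1+\kappa\xi-f(\xi)$ is concave, vanishes at $0$ and $1$, and satisfies $g(\frac12)\ge e^{-2t}\Gamma_n(t)$. For $0<\xi\le\theta$ we therefore have
$$
g(\xi)\ge2\min\{\xi,1-\xi\}\,g(\tfrac12)\ge2(1-\theta)e^{-2t}\Gamma_n(t)\,\xi .
$$
Since $\kappa-\delta/(1+\delta)=2\delta^2/(1-\delta^2)$, Step 2 implies that, for large $n$,
$$
f(\xi)<1+\frac{\delta\xi}{1+\delta},\qquad0<\xi\le\theta .
$$
From the stock $N+\theta$, the expenditure $\ell+\theta-\xi$ then has the value
$$
\big(1+\delta(\theta-\xi)\big)f(\xi)<1+\delta(\theta-\xi)+\delta\xi=1+\delta\theta .
$$
So every expenditure in $[\ell,\ell+\theta)$ is strictly worse than $\ell+\theta$. By (\ref{atleast}), spending less than $\ell$ is no better than spending $\ell$. Hence $\cK(N+\theta,t)\subset[\ell+\theta,\infty)$. As $\delta<\delta_n\to0$, the proof is complete. $\Box$

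\begin{remark}
The simplest case is $b(y)=\min\{y,1\}$, for which $\ell=1$ and $s_0=1$. For any $t>1$, a suitable very small slope on $[1,2]$ makes the optimal expenditure fall from almost $2$ to at most $1$ as the stock increases.
\end{remark}

\section{General survival functions and discrete ammunition}

We now stretch the examples of Section 4 and attach them to the tail of a given survival function. On the stretched scale, the initial part of that function costs a negligible amount of ammunition at each encounter, and so does rounding to integers.

\begin{theorem}\label{thtail}
Let $\X=\R_+$ or $\X=\N$. Let $a_0\in\cA$ be strictly increasing, and let $Y>0$ and $\varepsilon>0$. Denote by $\mathcal U$ the set of $a\in\cA$ such that $a=a_0$ on $[0,Y]$ and $\|a-a_0\|\le\varepsilon$.
\begin{itemize}
\item[$(i)$] For every $t>0$, some $a\in\mathcal U$ has a $1$-drop at time $t$.
\item[$(ii)$] For every $\rho\in[1,2)$, some $a\in\mathcal U$ has a $\rho$-drop at some time.
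\end{itemize}
\end{theorem}

\pf By increasing $Y$, we may assume that $Y$ is an integer and that $a_0(\infty)-a_0(Y)\le\varepsilon$. Choose $q$ with $a_0(Y)<q<a_0(\infty)$, and put $u=a_0(Y)/q$.

\medskip
\noindent{\bf Step 1}. {\it Construction of the tail.}

\medskip\noindent
For $(i)$, take $\rho=1$ and $\ell=2$. Choose $b$ as in Section 4, with $b(0)=u$ and with $\sigma$ so small that $s_0<qt$. This is possible by (\ref{s0}), since $\alpha=1-u-\sigma$. For $(ii)$, take $\ell=1$ and $b(y)=u+(1-u)\min\{y,1\}$, and choose any $t>s_0/q$.

In both cases pick $\theta\in(0,1)$ with $\ell+\theta>\rho\ell$. Apply Theorem \ref{thdrop} at time $qt$, with $\delta$ so small that $q(1+\delta)\le a_0(\infty)$, and let $\beta=qb_\delta$. By Remark \ref{scale}, the function $\beta$ has a $\rho$-drop at time $t$ for continuous ammunition, between two stocks $0<\xi_1<\xi_2$. For $L\ge1$, define
$$
a_L(y)=a_0(y)\quad\mbox{if }y\le Y,\qquad a_L(y)=\beta\Big(\frac{y-Y}{L}\Big)\quad\mbox{if }y\ge Y .
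$$
We have $\beta(0)=a_0(Y)$ and $\beta\le a_0(\infty)$. Moreover $\beta$ is Lipschitz, and $a_0$ has a positive left derivative at $Y$. Hence $a_L\in\mathcal U$ for large $L$.

\medskip
\noindent{\bf Step 2}. {\it Comparison of the value functions.}

\medskip\noindent
Quantities with subscript $L$ refer to $a_L$ and the ammunition set $\X$. Those with subscript $\beta$ refer to $\beta$ and continuous ammunition. Since $a_L(y)\le\beta(y/L)$, induction in (\ref{iter}) gives
\begin{equation}\label{up}
F_L(x,s)\le F_\beta(x/L,s),\qquad x\in\X .
\end{equation}
Conversely, an expenditure $\eta$ for $\beta$ can be imitated by the integer expenditure $y=Y+\lceil L\eta\rceil$. It satisfies $a_L(y)\ge\beta(\eta)$ and $y\le L\eta+Y+1$. By induction on $k$, for $x\in\X$ and $\xi\ge0$,
\begin{equation}\label{down}
\begin{array}{ll}
F_L^k(x,s)\ge F_\beta^k(\xi,s)&\mbox{ if }x\ge L\xi+k(Y+1),\\[1mm]
G_L^k(x,s)\ge G_\beta^k(\xi,s)&\mbox{ if }x\ge L\xi+(k+1)(Y+1).
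\end{array}
\end{equation}

\noindent{\bf Step 3}. {\it Convergence of the maximizers.}

\medskip\noindent
Fix $\xi>0$ and put $x_L=\lceil L\xi\rceil$. For any $\xi'<\xi$ and any $k$, (\ref{down}) gives $G_L(x_L,t)\ge G^k_\beta(\xi',t)$ for large $L$. Therefore
$$
\liminf_{L\to\infty}G_L(x_L,t)\ge G_\beta(\xi,t).
$$
Suppose that $y_L\in\cK_L(x_L,t)$ and that $y_L/L\to\eta$ along a sequence $L\to\infty$. By (\ref{up}),
$$
G_L(x_L,t)\le\beta\Big(\frac{y_L}{L}\Big)F_\beta\Big(\frac{x_L-y_L}{L},t\Big)\longrightarrow\beta(\eta)F_\beta(\xi-\eta,t).
$$
Hence $\eta\in\cK_\beta(\xi,t)$. Applying this to $\xi_1$ and $\xi_2$, we conclude that, for large $L$, the function $a_L$ has a $\rho$-drop at time $t$ between the stocks $\lceil L\xi_1\rceil$ and $\lceil L\xi_2\rceil$. $\Box$

\begin{corollary}\label{generic}
Let $\X=\R_+$ or $\X=\N$.
\begin{itemize}
\item[$(i)$] The answer to Problem \ref{pb} is $\rho=2$.
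\item[$(ii)$] For each $t>0$, property {\rm[B]} fails at time $t$ for all $a$ in an open dense subset of $\cA$.
\item[$(iii)$] For every $a$ in a residual subset of $\cA$, property {\rm[B]} fails on an open dense set of times, and the constant $2$ in Theorem \ref{thtwo} cannot be lowered for that $a$.
\end{itemize}
\end{corollary}

\pf Part $(i)$ follows from Theorems \ref{thtwo} and \ref{thtail}. By Proposition \ref{basic}, for fixed $x$ the quantity $a(y)F_a(x-y,t)$ is jointly continuous in $(a,t,y)$, and $y$ ranges over a compact set. So limits of maximizers are maximizers. It follows that the pairs $(a,t)$ with a $\rho$-drop form an open set.

Strictly increasing functions are dense in $\cA$, as is seen from
\begin{equation}\label{mix}
(1-\varepsilon)a(y)+\varepsilon(1-e^{-y}).
\end{equation}
By Theorem \ref{thtail}, the set of functions with a $1$-drop at a given time is therefore open and dense. For $\rho<2$, so is the set of functions with a $\rho$-drop at some time. This proves $(ii)$. Intersecting these sets over rational times and rational $\rho\in[1,2)$ proves $(iii)$. $\Box$

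\begin{remark}
The function (\ref{mix}) is strictly increasing and strictly concave, and it vanishes at $0$ if $a$ does. So the answer to Problem \ref{pb} is still $2$ if these three conditions are imposed on the survival function.
\end{remark}

\section{The exponential survival function}

In this section $\X=\R_+$ and $a$ is given by (\ref{expo}). The particular form of this function allows us to improve Theorem \ref{thtwo}.

\begin{theorem}\label{thexp}
Let $t>0$. The ratio $K(x,t)/x$ is positive and nonincreasing on $(0,\infty)$, and it tends to $0$ as $x\to\infty$. Moreover,
\begin{equation}\label{better}
K(x_1,t)\le\Big(1+\frac{K(x_1,t)}{x_1}\Big)K(x_2,t),\qquad0<x_1<x_2 .
\end{equation}
\end{theorem}

\pf Put $e_\nu(x)=a(x/\nu)^\nu$ for $\nu>0$, and $e_0=1$. Say that $e_\nu$ {\it supports} a positive function $Q$ at $x>0$ if $Q/e_\nu$ attains its minimum over $(0,\infty)$ at $x$. Let $\cC$ be the set of bounded positive functions on $(0,\infty)$ which are supported at every point by some $e_\nu$.

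The function $p=a'/a$ decreases strictly to $0$ and satisfies $p'=-p(1+p)$. Its inverse is $\phi(r)=\log v+\log(1+1/r)$, and $(\log e_\nu)'(x)=p(x/\nu)$. Let
$$
\omega(r)=r(1+r)\phi(r),\qquad \omega(0)=0 .
$$
This function is continuous on $\R_+$. It is concave, because the convexity of $1/s$ gives
$$
\omega''(r)=2\log v+2\int_r^{r+1}\frac{ds}{s}-\frac1r-\frac1{r+1}\le0 .
$$

\noindent{\bf Step 1}. {\it The class $\cC$ is closed under positive linear combinations and under uniformly bounded pointwise limits which are positive.}

\medskip\noindent
For linear combinations, it suffices to treat a finite sum $M=\sum_jc_je_{\nu_j}$ with $c_j>0$ and some $\nu_j>0$. Each function $p_j=(\log e_{\nu_j})'$ satisfies $xp_j'=-\omega(p_j)$. Put $\pi_j=c_je_{\nu_j}/M$ and $\lambda=M'/M=\sum_j\pi_jp_j$. By Jensen's inequality,
$$
\lambda'=\sum_j\pi_jp_j'+\sum_j\pi_j(p_j-\lambda)^2\ge-\frac{\omega(\lambda)}{x}.
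$$
This says that the positive function $\phi(\lambda(x))/x$ is nonincreasing. Given $x_0>0$, let $\nu=x_0/\phi(\lambda(x_0))$. Then $\lambda(x)\le p(x/\nu)$ for $x\le x_0$, and $\lambda(x)\ge p(x/\nu)$ for $x\ge x_0$. So $e_\nu$ supports $M$ at $x_0$.

For limits, suppose that $e_\nu$ supports $Q$ at $x$ and that $\nu\ge1$. Since $e_\nu(\infty)=1$,
$$
\frac{\sup Q}{Q(x)}\ge\frac{1}{e_\nu(x)}\ge a(x)^{-\nu}.
$$
Along a sequence of the stated kind, the supporting indices at $x$ therefore stay bounded. As $e_\nu(x')$ is continuous in $\nu\in[0,\infty)$ for each $x'>0$, any limit point of these indices gives a support for the limit function.

\medskip
\noindent{\bf Step 2}. {\it Let $Q\in\cC$ be continuous and positive on $\R_+$, and let $y$ be a maximizer for $(a\star Q)(x)$, where $x>0$. Then $y>0$, and $e_{x/y}$ supports $a\star Q$ at $x$.}

\medskip\noindent
Let $z=x-y$. If $z=0$, the claim follows from $(a\star Q)(x')\ge a(x')Q(0)$. If $z>0$, let $e_\nu$ support $Q$ at $z$. We have $\nu>0$, since otherwise $Q(0)\ge Q(z)$ and spending $x$ would be strictly better than spending $y$. Put $A=Q(z)/e_\nu(z)$. Spending $x'/(\nu+1)$ from a stock $x'$ gives
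$$
(a\star Q)(x')\ge Ae_{\nu+1}(x'),\qquad x'>0 .
$$
On the other hand, the strict concavity of $\log a$ gives
$$
(a\star Q)(x)=A\,a(y)\,a(z/\nu)^\nu\le Ae_{\nu+1}(x),
$$
with equality only if $y=x/(\nu+1)$. Equality must hold, and the claim follows.

\medskip
\noindent{\bf Step 3}. {\it Conclusion.}

\medskip\noindent
Approximate the integrals in (\ref{iter}) by Riemann sums. Steps 1 and 2 then show that every $F^k(\cdot,s)$ belongs to $\cC$, and hence so does $F(\cdot,t)$. Omitting $t$ from the notation, we find that $K(x)>0$ and that $G$ is supported at $x$ by $e_{x/K(x)}$.

Let $0<x_1<x_2$ and $\nu_i=x_i/K(x_i)$. The two support inequalities give
$$
\frac{e_{\nu_1}(x_2)}{e_{\nu_1}(x_1)}\le\frac{G(x_2)}{G(x_1)}\le\frac{e_{\nu_2}(x_2)}{e_{\nu_2}(x_1)}.
$$
Since $p(x/\nu)$ is strictly increasing in $\nu$, this forces $\nu_1\le\nu_2$. So $K(x)/x$ is nonincreasing.

Inequality (\ref{better}) is clear if $K(x_2)\ge x_1$. Otherwise the point $w$ in (\ref{w}) satisfies $w\ge x_1-K(x_2)>0$, and
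$$
\frac{K(x_1)}{x_1}\le\frac{K(w)}{w}\le\frac{K(x_2)}{x_1-K(x_2)} .
$$
Rearranging gives (\ref{better}).

Finally, suppose that $K(x)\ge\epsilon x$ for all $x$ and some $\epsilon>0$. The support inequality at $x$ gives
$$
\log G(x)-\log G(x-1)\le p(\epsilon(x-1)),\qquad x>1 .
$$
Since $G(x)\to e^t$ as $x\to\infty$, summation yields $e^t-G(x)=O(e^{-\epsilon x})$. However, when exactly $j$ enemies appear, any policy allots at most $x/j$ to one of them. Hence
$$
e^t-G(x)\ge e^t\big(1-P(x,t)\big)\ge\frac{t^j}{j!}\,ve^{-x/j}.
$$
Taking $j>1/\epsilon$ gives a contradiction. $\Box$

\begin{remark}
It remains open whether {\rm[B]} holds exactly, with Poisson arrivals, for the function (\ref{expo}) or for its geometric counterpart. By Corollary \ref{generic}, a proof cannot rely only on concavity and on conditions which are stable under small uniform perturbations of $a$. By Theorem \ref{thtail}, it must use the form of $a(y)$ for arbitrarily large $y$.
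\end{remark}

\end{document}
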